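\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cpt}{\mathbb K}
\newcommand{\dlim}{\varinjlim}
\newcommand{\ilim}{\varprojlim}
\newcommand{\grot}{\mathbin{\hat\otimes}}
\def\HL{\textup{HL}}
\def\kk{\textup{kk}}
\def\K{\textup{K}}
\def\C{\textup{C}}
\def\ch{\textup{ch}}
\def\ev{\textup{ev}}
\def\id{\textup{id}}
\def\Hom{\textup{Hom}}
\def\Tr{\textup{Tr}}
\def\Tel{\textup{Tel}}
\def\CT{\textup{CT}}
\def\sC{\text{$\sigma$-$C^*$}}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cT{\mathcal T}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

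\title[Chern--Connes character of pro $C^*$-algebras]{Local cyclic homology and bivariant Chern--Connes character of arbitrary pro $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that bivariant local cyclic homology, formed with the precompact bornology, is $C^*$-stable and invariant under continuous homotopies on all pro $C^*$-algebras. This yields a multiplicative Chern--Connes character $\kk_*(A,B)\to\HL_*(A,B)$ with no stabilization of the target and no separability or countability hypothesis. The key step is that every precompact set of self-adjoint elements in a pro $C^*$-algebra has an upper bound. We also prove a Milnor sequence for the local cyclic homology of separable nuclear $\sC$-algebras, and show that its cohomological counterpart fails under the continuum hypothesis.
\end{abstract}

\begin{center}
{\bf Introduction}
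\end{center}

Pro $C^*$-algebras, i.e., inverse limits of $C^*$-algebras, model noncommutative spaces that need not be locally compact \cite{Phi1}. The countable inverse limits, called $\sC$-algebras, cover spaces like $SU(\infty)$ and their twists, whereas $\C(\mathbb Q)$ already requires an uncountable one. For separable $C^*$-algebras Puschnigg \cite{Pus} constructed a multiplicative character from Kasparov's theory to bivariant local cyclic homology $\HL$. In Meyer's formulation \cite{Mey}, $\HL$ makes sense for every complete locally convex algebra, equipped with its precompact bornology. A character needs $\HL$ to be $C^*$-stable and invariant under continuous homotopies. The proofs of these properties in \cite{Pus,Mey} are for locally multiplicative algebras, and a pro $C^*$-algebra with an unbounded element is never locally multiplicative.

Mahanta \cite{Mah1} extended Cuntz's bivariant $\K$-theory to separable $\sC$-algebras and obtained a character
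$$\sigma\text{-}\kk_*(A,B)\longrightarrow\HL_*(\cpt\otimes A,\cpt\otimes B).$$
The factors $\cpt$ compensate for the missing $C^*$-stability, and homotopy invariance comes from the companion note \cite{Mah2}. The paper \cite{Mah1} ends with the problem of treating general pro $C^*$-algebras, and both papers warn that continuous homotopy invariance might fail there. Corti\~nas and Mukherjee \cite{CM} later constructed a character on Bonkat's $\K$-theory of countable projective systems. Its target is a different theory, assembled from the local cyclic complexes of the terms of the system instead of that of the limit algebra. There are also characters for locally multiplicative bornological algebras, due to Voigt \cite{Voi}, and for strongly nuclear ones, due to Datta and Mukherjee \cite{DM}.

The aim of this article is to remove the stabilization, the separability and the countability from the theorem of \cite{Mah1}, without changing the definition of $\HL$.

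\begin{thm}[see Theorems \ref{Stab}, \ref{Htpy} and \ref{BivCC} below]
Let $A$ and $B$ be arbitrary pro $C^*$-algebras. The corner embedding $A\to\cpt\otimes A$ and the evaluations $\C([0,1],A)\to A$ are $\HL$-equivalences, and there is a natural multiplicative bivariant Chern--Connes character
$$\ch:\kk_*(A,B)\longrightarrow\HL_*(A,B).$$
\end{thm}

Here $\kk$ is Cuntz's theory, which restricts to $\sigma$-$\kk$ on separable $\sC$-algebras. To our knowledge the $C^*$-stability is new even for $\sC$-algebras. The proof does not use \cite{Mah2}. The article is organized as follows.

In Section \ref{Prelim} we state the facts about $\HL$ that we use. We also explain how nets of almost multiplicative maps act on it, a method that goes back to Puschnigg and Meyer. In our setting the method needs approximations that are uniform over all $C^*$-seminorms at once.

In Section \ref{Upper} we prove the result that supplies them: every precompact set of self-adjoint elements in a pro $C^*$-algebra has an upper bound (Theorem \ref{Bound}). This is elementary for $C^*$-algebras (see, for instance, \cite{Tag}). The general case is the main technical step of the paper.

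In Section \ref{Invariance} we deduce $C^*$-stability, and then homotopy invariance from a theorem of Higson. In Section \ref{HLCC} we construct the character, following Cuntz \cite{Cun1,Cun2}.

In Section \ref{Limits} we compute its target. We prove a Milnor $\ilim^1$-sequence for $\HL_*(D,\ilim_nA_n)$ when the tower is linearly split (Theorem \ref{Milnor}). On the other hand, we show that under the continuum hypothesis the map $\dlim_n\HL^*(A_n)\to\HL^*(\ilim_nA_n)$, through which the dual character factors in \cite{Mah1}, is not surjective even for $A_n=\CC^n$.

\vspace{3mm}
\noindent
{\bf Conventions:} Homomorphisms of pro $C^*$-algebras are continuous $*$-homomorphisms. We write $\cpt$ for the compact operators on $\ell^2(\{1,2,\dots\})$, with matrix units $e_{kl}$, and $\cK\subset\cpt$ for the Fr\'echet algebra of rapidly decreasing matrices. The symbol $\otimes$ denotes the maximal tensor product of pro $C^*$-algebras and $\grot$ the projective tensor product of ind-Banach spaces.

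\section{Local cyclic homology via ind-Banach algebras}\label{Prelim}

\subsection{Preliminaries on pro $C^*$-algebras}
Let $A$ be a pro $C^*$-algebra. The letters $p,q$ always denote continuous $C^*$-seminorms. Each $A_p=A/\ker(p)$ is a $C^*$-algebra and $A=\ilim_pA_p$ \cite{Phi1}. Positivity and precompactness can be tested, and functional calculus can be performed, in the algebras $A_p$. We put $\|a\|=\sup_pp(a)$. The elements of finite norm form a $C^*$-algebra $b(A)$. We write $\tilde A$ for the unitization and $a_+$ for the positive part of a self-adjoint element. Note that $a\leq a'$ implies $p(a_+)\leq p(a'_+)\leq p(a')$. By definition $A\otimes B=\ilim_{p,q}A_p\otimes_{\max}B_q$, and $A[0,1]$, $A(0,1]$, $A(0,1)$ are the cylinder, cone and suspension.

\subsection{The local cyclic complex}
We identify complete bornological algebras with ind-Banach algebras having injective structure maps. A complete locally convex algebra $A$ always carries the precompact bornology. Thus it is the system of Banach spaces $A_S$ with unit ball $S$, where $S$ runs through the compact disks. Both $\cK$ and $\C^\infty[0,1]$ are isomorphic to the space of rapidly decreasing sequences, so they are systems of weighted $\ell^1$-spaces. Hence tensoring with them preserves injectivity of the structure maps.

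For a Banach space $V$ put $\Omega^0V=V$ and $\Omega^nV=V^{\grot(n+1)}\oplus V^{\grot n}$, spanned by the forms $a_0\,da_1\cdots da_n$ and $da_1\cdots da_n$. Let $V$ run through the Banach spaces constituting an ind-Banach algebra $E$, with all positive multiples of their norms. The $\ell^1$-direct sums $\bigoplus_n\Omega^{2n}V$, with the Fedosov product, form the analytic tensor algebra $\cT E$. The $\ell^1$-direct sums $\bigoplus_n\Omega^nV$, with the norm of the $n$th summand divided by $\lfloor n/2\rfloor!$, form a $\ZZ/2$-graded complex $\cC(E)$ with boundary $\partial=\mathsf b+\mathsf B$. It is naturally homotopy equivalent to the $X$-complex of $\cT E$ (Theorem 5.38 of \cite{Mey}).

A complex $Z$ of ind-Banach spaces is {\em locally contractible} if $\Hom(Y,Z)$ is acyclic for every $\ZZ/2$-graded complex $Y$ of Banach spaces. Let $\cD$ be the quotient of the homotopy category by these complexes. Then $\HL_*(E,F)$ is the graded group of morphisms $\cC(E)\to\cC(F)$ in $\cD$, and $\HL_*(E)=\HL_*(\CC,E)$, $\HL^*(E)=\HL_*(E,\CC)$. For $Y$ as above put
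$$\HL_Y(E)=H_0\Hom(Y,\cC(E))=\Hom_\cD(Y,\cC(E)).$$
A homomorphism is an $\HL$-equivalence, i.e., invertible in $\cD$, if and only if every $\HL_Y$ maps it to a bijection. Since $\cC(E)$ is formed one Banach space at a time, $\HL_Y$ commutes with formal filtered colimits of ind-Banach algebras.

We use the following results from Chapter 5 of \cite{Mey}. They hold for all ind-Banach algebras.
\begin{itemize}
\item[(M1)] The evaluations $\ev_0,\ev_1:\C^\infty[0,1]\grot E\to E$ agree in $\cD$ (Theorem 5.45).
\item[(M2)] The corner embedding $E\to\cK\grot E$ is an $\HL$-equivalence (Theorem 5.65).
\item[(M3)] If $I\to E\to Q$ is an extension with a linear section, then the map from $\cC(I)$ to $\ker(\cC(E)\to\cC(Q))$ is invertible in $\cD$ (Theorem 5.77). Hence there is an exact triangle, with a natural boundary class $\delta\in\HL_1(Q,I)$.
\item[(M4)] The projection $\cT E\to E$ is an $\HL$-equivalence (Goodwillie's theorem).
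\end{itemize}

Let $F$ be a Fr\'echet algebra with submultiplicative seminorms and $\psi$ a continuous functional on $F$. The formula
$$L_\psi\bigl((x_0\otimes a_0)\,d(x_1\otimes a_1)\cdots d(x_n\otimes a_n)\bigr)=\psi(x_0\cdots x_n)\,a_0\,da_1\cdots da_n,$$
where $x_0$ and $a_0$ may be absent, defines a bounded linear map $\cC(F\grot E)\to\cC(E)$. It is a chain map if $\psi$ is a trace. The trace of $\cK$ gives in this way a left inverse $\Tr$ of the map in (M2).

\subsection{Almost multiplicative nets}
A subset $T$ of a bornological algebra is {\em power bounded} if $\bigcup_{n\geq1}T^n$ is bounded. The {\em curvature} of a linear map $\sigma$ is $\omega_\sigma(a,b)=\sigma(ab)-\sigma(a)\sigma(b)$.

\begin{defn}
A net $(\sigma_i)$ of bounded linear maps $E\to F$ between complete bornological algebras is {\em almost multiplicative} if, for every bounded $S\subset E$, the set $\omega_{\sigma_i}(S,S)$ is power bounded for all large $i$.
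\end{defn}

\begin{lem}\label{Nets}
An almost multiplicative net induces a homomorphism $c\mapsto(\sigma_{i*}c)_i$ from $\HL_Y(E)$ to the group of nets in $\HL_Y(F)$ modulo eventual equality. For bounded homomorphisms $f,g$ one has $(f\sigma_ig)_*c=f_*\sigma_{i*}g_*c$ eventually. A constant net consisting of a homomorphism induces the usual map.
\end{lem}

\begin{proof}
Let $F_j=\prod_{i\geq j}F$ with the product bornology, and let $F_\infty$ be the formal colimit of the $F_j$ along the projections. With $\omega_i=\omega_{\sigma_i}$, the formula
$$\hat\sigma_i(a_0\,da_1\cdots da_{2n})=\sigma_i(a_0)\,\omega_i(a_1,a_2)\cdots\omega_i(a_{2n-1},a_{2n})$$
defines a homomorphism on the algebraic even forms with the Fedosov product. Given a complete bounded disk $S$, choose $j$ such that $\omega_i(S,S)$ is power bounded for $i\geq j$. Then $(\hat\sigma_i)_{i\geq j}$ extends to a bounded map $\bigoplus_n\Omega^{2n}E_S\to F_j$. These extensions are compatible and multiplicative, because algebraic forms are dense and each $F_j$ has injective structure maps. So they define a homomorphism $\cT E\to F_\infty$. By (M4) we obtain
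$$\HL_Y(E)\cong\HL_Y(\cT E)\to\HL_Y(F_\infty)=\dlim_j\HL_Y(F_j)\to\dlim_j\prod_{i\geq j}\HL_Y(F).$$
The stated properties are immediate from the formula for $\hat\sigma_i$.
\end{proof}

\section{Upper bounds for precompact sets}\label{Upper}

\begin{thm}\label{Bound}
Let $X$ be a precompact set of self-adjoint elements in a pro $C^*$-algebra $A$. Then there is a positive $h\in A$ with $x\leq h$ for all $x\in X$.
\end{thm}

For an algebra of functions one takes a pointwise supremum. In general there are no suprema, and with uncountably many seminorms one cannot lift a bound from one quotient to the next. We build $h$ as a sum of positive increments. A single operator inequality makes the sum converge in every seminorm, and almost central weights make it large enough.

\subsection{Almost central majorants}
In this subsection and the next, $A$ is unital, $\cB=b(A)$, and $\kappa$ is an ordinal. Let $\cL$ be the $C^*$-algebra of norm bounded families $a=(a_\alpha)_{\alpha<\kappa}$ in $\cB$. It contains $\cB$ as the constant families, and we put $p(a)=\sup_\alpha p(a_\alpha)$. Let $\cN\subset\cL$ be the closed ideal of those $a$ for which $\{\alpha:p(a_\alpha)>\epsilon\}$ is finite for all $p$ and all $\epsilon>0$.

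Recall that the convex hull of any approximate unit of a closed ideal in a $C^*$-algebra contains a quasicentral approximate unit (Theorem 1 of \cite{Arv}).

\begin{lem}\label{Central}
Let $a_1,a_2\in\cB\cup\cN$ be positive, let $F\subset\cB\cup\cN$ be finite, and let $\eta,\gamma>0$. There is $W\in\cB$ such that $W\geq a_1,a_2,\eta$, such that $\|[W,f]\|\leq\gamma$ for $f\in F$, and such that
$$p(W)\leq\max\{p(a_1),p(a_2)\}+\eta\qquad\text{for all }p.$$
\end{lem}

\begin{proof}
Let $I\subset A$ be a closed ideal and let $\cN_I$ consist of the families in $\cN$ with entries in $I$. For $c\in\cN_I$ and $\epsilon>0$, the sum $s=\sum_\alpha(c_\alpha c_\alpha^*-\epsilon)_+$ is finite in every $A_p$, so it defines an element of $I$. Then $w=s(s+\epsilon)^{-1}$ lies in $b(I)$, and
$$\|(1-w)c\|^2\leq\|(1-w)(s+\epsilon)(1-w)\|\leq\epsilon.$$
Hence an approximate unit of $b(I)$ is also one for the ideal $b(I)+\cN_I$ of the $C^*$-algebra $\cB+\cN$. We may take it to be quasicentral for $\cB+\cN$.

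Put $\epsilon=\eta/2$ and $\mu(p)=\max\{p(a_1),p(a_2)\}$, and choose $N\geq1$ with $N\epsilon\geq\|a_1\|,\|a_2\|$. For $1\leq n\leq N$ let
$$g_n(t)=\min\{(t/\epsilon-n)_+,1\},\qquad I_n=\{a\in A: p(a)=0\text{ whenever }\mu(p)\leq n\epsilon\}.$$
Then $g_n(a_i)\in b(I_n)\cup\cN_{I_n}$ and $a_i\leq\epsilon+\epsilon\sum_ng_n(a_i)$. By the first paragraph there is $u_n\in b(I_n)$ with $0\leq u_n\leq1$, with $\|[u_n,f]\|\leq\gamma/(N\epsilon)$ for $f\in F$, and with
$$g_n(a_i)\leq u_ng_n(a_i)u_n+1/N\leq u_n+1/N\qquad(i=1,2).$$
The element $W=\eta+\epsilon\sum_nu_n$ has the required properties, since $p(u_n)=0$ unless $n\epsilon<\mu(p)$.
\end{proof}

\subsection{Families of contractions}
The transfinite induction in the next proof is reminiscent of Stone's proof that metric spaces are paracompact \cite{Sto}.

\begin{prop}\label{Contr}
Let $(x_\alpha)_{\alpha<\kappa}$ be a precompact family in $A$ with $0\leq x_\alpha\leq1$, and let $\eta>0$. There is a positive $h\in\cB$ with $x_\alpha\leq h$ for all $\alpha$ and
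$$p(h)\leq2\sup_\alpha p(x_\alpha)^{1/2}+\eta\qquad\text{for all }p.$$
\end{prop}

\begin{proof}
We use induction on $\kappa$, taking $h=0$ for $\kappa=0$. Put $\eta_m=2^{-m-1}\eta$. We construct $K_0,K_1,\ldots\in\cB$ and write
$$H_m=\sum_{k<m}K_k^*K_k,\qquad e_m(p)=\sup_\alpha p\bigl((x_\alpha-H_m)_+\bigr).$$
Note that $e_m(p)$ decreases in $m$. At stage $m$ we have $K_0,\dots,K_{m-1}$ and positive invertible weights $W_0,\dots,W_{m-1}\in\cB$ such that
\begin{equation}\label{budget}
\sum_{k<m}K_k^*W_k^{-1}K_k\leq1,\qquad p(W_k)\leq2e_k(p)^{1/2}+\eta_k+\dots+\eta_{m-1}\quad\text{for all }p.
\end{equation}
The weights change from stage to stage, but the $K_k$ do not. Nothing is required at stage $0$. Steps 1--3 lead from stage $m$ to stage $m+1$.

\smallskip\noindent
{\em Step 1: the target.} For each $\alpha<\kappa$ apply the induction hypothesis to the family $((x_\beta-H_m)_+)_{\beta<\alpha}$. This gives a positive $U_{m,\alpha}\in\cB$ with
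\begin{equation}\label{earlier}
x_\beta\leq H_m+U_{m,\alpha}\quad(\beta<\alpha),\qquad p(U_{m,\alpha})\leq2\sup_{\beta<\alpha}p\bigl((x_\beta-H_m)_+\bigr)^{1/2}+\eta_m.
\end{equation}
Put $y=(x_\alpha-U_{m,\alpha})_\alpha\in\cL$. Then $y\leq1$, and $p((y-H_k)_+)\leq e_k(p)$ for $k\leq m$. For $\beta<\alpha$ we have $y_\alpha-H_m\leq x_\alpha-x_\beta$. So the $x_\alpha$ with $p((y_\alpha-H_m)_+)>\epsilon$ are $\epsilon$-separated for $p$. By precompactness there are only finitely many such $\alpha$. Thus $(y-H_m)_+\in\cN$.

\smallskip\noindent
{\em Step 2: the increment.} Fix an integer $n\geq1$. Choose $v\in\cN$ with $0\leq v\leq1$ and $\|(1-v)(y-H_m)_+\|\leq1/n$, commuting up to $1/n$ with $y,K_0,\dots,K_{m-1}$. Set $W_m=0$. By Lemma \ref{Central}, choose $W'_0,\dots,W'_m\in\cB$ successively such that
$$W'_k\geq W_k,\qquad W'_k\geq2v(y-H_k)_+^{1/2}v,\qquad W'_k\geq\eta_m,$$
$$p(W'_k)\leq\max\{p(W_k),2e_k(p)^{1/2}\}+\eta_m\quad\text{for all }p,$$
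and such that $W'_k$ commutes up to $1/n$ with $v$, $vy$, $K_0,\dots,K_{m-1}$ and $W'_0,\dots,W'_{k-1}$. Inversion reverses order, so \eqref{budget} gives
$$M=1-\sum_{k<m}K_k^*(W'_k)^{-1}K_k\geq0.$$
Define $K_m=(W'_m)^{1/2}M^{1/2}$. Then
\begin{equation}\label{full}
\sum_{k\leq m}K_k^*(W'_k)^{-1}K_k=1,
\end{equation}
and \eqref{budget} holds at stage $m+1$ with the weights $W'_k$.

\smallskip\noindent
{\em Step 3: if $n$ is large, then $y\leq H_{m+1}+\eta_m$.} The elements $v,W'_k,K_m,H_{m+1}$ depend on $n$. They and the inverses $(W'_k)^{-1}$ are bounded uniformly in $n$, so they define elements of $\ell^\infty(\NN,\cL)/c_0(\NN,\cL)$, which we denote by the same letters. It suffices to prove $y\leq H_{m+1}$ in this quotient. Consider the unital $C^*$-subalgebra generated by $y$, $v$, the $K_k$ with $k<m$, and the $W'_k$. It contains $K_m$, and $v$ is central in it.

Suppose that $\varphi(y-H_{m+1})>0$ for a pure state $\varphi$ of this subalgebra, and pass to the associated irreducible representation. There $v$ is a scalar, $(y-H_m)_+\neq0$, and $(1-v)(y-H_m)_+=0$. Hence $v=1$. Each $W'_k$ then commutes with all the generators, so it is a scalar $w_k$. Put $b_k=\varphi(y-H_k)$. Then
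$$1\geq b_0\geq\dots\geq b_{m+1}>0,\qquad b_k-b_{k+1}=\varphi(K_k^*K_k),\qquad w_k\geq2\sqrt{b_k}.$$
Now \eqref{full} gives the contradiction
$$1=\sum_{k\leq m}\frac{b_k-b_{k+1}}{w_k}\leq\sum_{k\leq m}\frac{b_k-b_{k+1}}{2\sqrt{b_k}}\leq\sum_{k\leq m}\bigl(\sqrt{b_k}-\sqrt{b_{k+1}}\bigr)<1.$$
We fix a large $n$. This completes stage $m+1$, and we have
\begin{equation}\label{dom}
x_\alpha\leq H_{m+1}+U_{m,\alpha}+\eta_m\qquad\text{for all }\alpha.
\end{equation}

\smallskip\noindent
{\em Step 4: convergence.} Fix $p$. The functions $x\mapsto p((x-H_m)_+)$ are $1$-Lipschitz for $p$. So if they tend to $0$ pointwise on a precompact set, they do so uniformly. We claim that they tend to $0$ at every $x_\alpha$. If this holds for all $\beta<\alpha$, then $p(U_{m,\alpha})\to0$ by \eqref{earlier}, and \eqref{dom} gives the claim for $\alpha$. By transfinite induction the claim holds for all $\alpha$. Therefore $e_m(p)\to0$.

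In $A_p$ we have $K_k^*K_k\leq p(W_k)\,K_k^*W_k^{-1}K_k$. For $l<m$, the inequalities \eqref{budget} therefore yield
$$p(H_m-H_l)\leq\max_{l\leq k<m}p(W_k)\leq2e_l(p)^{1/2}+2^{-l}\eta.$$
Thus $H_m$ converges in $A$ to a positive element $h$. It dominates every $x_\alpha$ because $e_m(p)\to0$ for all $p$. The case $l=0$ is the asserted estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bound}]
Let $Z\subset A$ be a precompact set of positive contractions. Apply Proposition \ref{Contr} to $Z$ in $\tilde A$ and put $g=(h-\eta)_+$. Then
\begin{equation}\label{cut}
z\leq g+\eta\ \ (z\in Z),\qquad\|g\|\leq2,\qquad p(g)=0\text{ whenever $p$ vanishes on }Z.
\end{equation}
The seminorm coming from $\tilde A\to\CC$ shows that $g\in A$.

For $k\geq0$ let $f_k(t)=\min\{(t-k)_+,1\}$, and choose $g_k$ as in \eqref{cut} for $Z=f_k(X)$ and $\eta=2^{-k-1}$. The sum $h_0=\sum_kg_k$ is finite in every $A_p$, and $x\leq\sum_kf_k(x)\leq h_0+1$ for all $x\in X$.

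Suppose that $x\leq h_n+2^{-n}$ for all $x\in X$. Choose $g$ as in \eqref{cut} for $Z=\{2^n(x-h_n)_+:x\in X\}$ and $\eta=1/2$, and put $h_{n+1}=h_n+2^{-n}g$. Then $x\leq h_{n+1}+2^{-n-1}$ for all $x\in X$. The $h_n$ converge to an upper bound for $X$.
\end{proof}

\section{$C^*$-stability and homotopy invariance}\label{Invariance}

Let $A$ be a pro $C^*$-algebra. Call a subset of $\cpt\otimes A$ {\em locally finite} if, for every $p$, its image in $\cpt\otimes A_p$ lies in $M_N(A_p)$ for some $N$. We apply the same term to single elements.

\begin{prop}\label{Cutoff}
Let $S\subset\cpt\otimes A$ be precompact and $\epsilon>0$. There is a locally finite diagonal matrix $u\in\cpt\otimes\tilde A$ with $0\leq u\leq1$ and $u_{11}=1$ such that
$$\|(1-u)^{1/2}s\|\leq\epsilon\quad\text{and}\quad\|s(1-u)^{1/2}\|\leq\epsilon\qquad\text{for all }s\in S.$$
\end{prop}

\begin{proof}
By Theorem \ref{Bound} there is a positive $h\in\cpt\otimes A$ dominating $ss^*$ and $s^*s$ for all $s\in S$. Put $\gamma=\epsilon^2/2$, $\gamma_n=(1+2^{-n})\gamma$ and $Q_n=1-\sum_{k\leq n}e_{kk}$. We construct a locally finite matrix $D=\textup{diag}(d_1,d_2,\dots)$, with positive entries in $\tilde A$, such that
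\begin{equation}\label{schur}
Q_n(\gamma_n+D-h)Q_n\geq0\qquad\text{for all }n\geq0.
\end{equation}

Work first over $\tilde A_p$. Choose $N$ with $p(Q_NhQ_N)\leq\gamma$ and put $d_n=0$ for $n>N$. Then \eqref{schur} holds for $n\geq N$. Suppose that the $d_k$ with $k>n\geq1$ are defined and that \eqref{schur} holds for $n$. Then $R_n=Q_n(\gamma_{n-1}+D-h)Q_n$ is positive and invertible in the corner determined by $Q_n$. Let $d_n$ be the positive part of the $(n,n)$-entry of
$$h+hR_n^{-1}h-\gamma_{n-1}.$$
By the Schur complement criterion, \eqref{schur} holds for $n-1$. The same criterion shows that this formula returns $d_n=0$ when $n>N$. So the result does not depend on $N$, and it is therefore compatible with the maps $\tilde A_q\to\tilde A_p$. This defines $D$.

The case $n=0$ of \eqref{schur} says that $h\leq D+2\gamma$. For $u=D(D+\gamma)^{-1}$ we get
$$(1-u)^{1/2}h(1-u)^{1/2}\leq\gamma(D+2\gamma)(D+\gamma)^{-1}\leq\epsilon^2,$$
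which gives both estimates. Replacing $u_{11}$ by $1$ multiplies $(1-u)^{1/2}$ by the commuting projection $Q_1$, so it preserves them.
\end{proof}

\begin{thm}\label{Stab}
For every pro $C^*$-algebra $A$, the corner embedding $\iota:A\to\cpt\otimes A$ is an $\HL$-equivalence.
\end{thm}

\begin{proof}
Put $E=\cpt\otimes A$ and $F=\cK\grot A$. Factor $\iota=j\iota'$, where $\iota':A\to F$ is the corner embedding and $j:F\to E$ is the inclusion. We need two observations.

First, a precompact locally finite set $T\subset E$ is a bounded subset of $F$. Indeed, the set $\{4^{k+l}a_{kl}:a\in T,\ k,l\geq1\}$ is precompact in $A$, the set $\{2^{-k-l}e_{kl}\}$ is precompact in $\cK$, and
$$a=\sum_{k,l\geq1}2^{-k-l}\,(2^{-k-l}e_{kl})\otimes(4^{k+l}a_{kl}).$$
Second, a precompact set $T\subset E$ with $\sup_{a\in T}\|a\|<1$ is power bounded in $E$, since each $T^n$ is precompact and the norms of its elements tend to $0$ uniformly. If $T$ is also locally finite, then it is power bounded in $F$.

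Let $i$ run through the compact disks in $E$, directed by inclusion. Choose $u_i$ by Proposition \ref{Cutoff} for the disk $i$ and $\epsilon=1/10$. By the first observation, $\sigma_i(a)=u_iau_i$ defines a bounded linear map $E\to F$. It satisfies $\sigma_i\iota=\iota'$. Let $S$ be a subset of the disk $i$, and write $u=u_i$. For $a,b\in S$ we have
$$\omega_{\sigma_i}(a,b)=u\,a(1-u)^{1/2}\,(1+u)\,(1-u)^{1/2}b\,u,$$
$$\|\omega_{\sigma_i}(a,b)\|\leq2\epsilon^2,\qquad\|a-uau\|\leq2\epsilon.$$
By the second observation, the net $(\sigma_i)$ is almost multiplicative.

Define $\tau_i:E\to\C^\infty[0,1]\grot E$ by $\tau_i(a)=(1-t)\otimes u_iau_i+t\otimes a$. Its curvature is
$$\omega_{\tau_i}(a,b)=(1-t)\otimes\omega_{\sigma_i}(a,b)+t(1-t)\otimes(a-uau)(b-ubu).$$
For $a,b\in S$ this lies in the convex hull of $G\otimes T$, where $G=\{(1-t)/2,\ t(1-t)/2\}$ and $T\subset E$ is a precompact set of elements of norm at most $16\epsilon^2<1$. The set $G$ is power bounded in $\C^\infty[0,1]$ by the Leibniz rule, and $T$ is power bounded in $E$. So $(\tau_i)$ is almost multiplicative as well.

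Now fix $Y$ and apply Lemma \ref{Nets}. If $c\in\HL_Y(A)$ and $\iota_*c=0$, then $\iota'_*c=\sigma_{i*}\iota_*c=0$ for large $i$. Hence $c=0$ by (M2). If $c\in\HL_Y(E)$, then (M1) gives, for large $i$,
$$c=\ev_{1*}\tau_{i*}c=\ev_{0*}\tau_{i*}c=j_*\sigma_{i*}c.$$
Since $\iota'_*$ is surjective by (M2), $c$ lies in the image of $\iota_*$. Thus $\HL_Y(\iota)$ is bijective for all $Y$.
\end{proof}

\begin{thm}\label{Htpy}
For every pro $C^*$-algebra $A$, the evaluations $A[0,1]\to A$ are $\HL$-equivalences, and they all agree in $\cD$.
\end{thm}

\begin{proof}
Fix $Y$. The functor $D\mapsto\HL_Y(D\otimes A)$ from $C^*$-algebras to abelian groups is split exact by (M3) and $C^*$-stable by Theorem \ref{Stab}. Every such functor is homotopy invariant (Theorem 3.2.2 of \cite{Hig}). Hence the inclusion of the constant functions $A\to A[0,1]$ is an $\HL$-equivalence. Each evaluation is left inverse to it.
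\end{proof}

\section{The bivariant Chern--Connes character}\label{HLCC}

\subsection{Bivariant $\K$-theory via pro $C^*$-algebras}
Call a linear map $A\to B$ {\em cpc} if, for every $q$, it induces a completely positive contraction $A_p\to B_q$ for some $p$. A {\em semi-split extension} is an exact sequence $0\to I\to E\to Q\to0$ of pro $C^*$-algebras in which $I$ has the subspace topology and $E\to Q$ has a cpc section. By (M3) it has a boundary class in $\HL_1(Q,I)$.

Cuntz's construction \cite{Cun2} needs cylinders, stabilizations, the cone and reduced Toeplitz extensions, a tensor product preserving the chosen extensions, and a universal extension. The first four are obtained by tensoring the usual $C^*$-algebraic ones with $A$. The other two are obtained as in \cite{Mah1}, and countability plays no role, as we now check.

The functor $-\otimes B$ preserves semi-split extensions. Indeed, let $I_p$ be the image of $I$ in $E_p$. Then $Q=\ilim_pE_p/I_p$, because $E\to Q$ has a continuous section. The maximal tensor product is exact on each $I_p\to E_p\to E_p/I_p$, inverse limits are left exact, and a cpc section tensored with $\id_B$ is cpc.

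For a $C^*$-algebra $D$, let $D\to TD$ be the universal completely positive contraction into a $C^*$-algebra (see Definition 8.25 of \cite{CMR} and the discussion after it). Put $TA=\ilim_pT(A_p)$, with its cpc map $s:A\to TA$. The image of $s$ generates a dense subalgebra. A cpc map $A\to B$ induces compatible homomorphisms $TA\to T(A_p)\to B_q$, so it factors uniquely through a homomorphism $TA\to B$. In particular there is a semi-split extension
$$0\to JA\to TA\to A\to0.$$
Every semi-split extension of $A$ by $I$ has a classifying map $JA\to I$. It is unique up to homotopy, because the cpc sections form a convex set.

Splicing the cone extension with the reduced Toeplitz extension gives a classifying map $\epsilon_A:J^2A\to\cpt\otimes A$. Following \cite{Cun2} we put
$$\kk_i(A,B)=\dlim_n\,[J^{2n+i}A,\cpt\otimes B],\qquad i=0,1.$$
The transition maps send $\alpha:J^kA\to\cpt\otimes B$ to $(\id_\cpt\otimes\alpha)\circ\epsilon_{J^kA}$, using $\cpt\otimes\cpt\cong\cpt$. Addition is the orthogonal sum. The product of $\alpha:J^nA\to\cpt\otimes B$ and $\beta:J^mB\to\cpt\otimes C$ is
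\begin{equation}\label{prod}
J^{m+n}A\xrightarrow{J^m\alpha}J^m(\cpt\otimes B)\xrightarrow{\ \rho\ }\cpt\otimes J^mB\xrightarrow{\id\otimes\beta}\cpt\otimes\cpt\otimes C\cong\cpt\otimes C,
\end{equation}
where $\rho$ is the iterated classifying map. For separable $\sC$-algebras these are the groups $\sigma$-$\kk$ of \cite{Mah1}. For separable $C^*$-algebras they are Kasparov's groups \cite{Cun2}.

\subsection{Periodicity}
The next lemma is the analogue of a computation of Cuntz \cite{Cun1} in periodic cyclic homology. We prove it directly, so as not to rely on exterior products for algebras that are not locally multiplicative.

\begin{lem}\label{Bott}
Let $\delta^c\in\HL_1(A,A(0,1))$ and $\delta^t\in\HL_1(A(0,1),\cpt\otimes A)$ be the boundary classes of the cone and reduced Toeplitz extensions. Then $\delta^t\circ\delta^c=\lambda\,\iota_*$ with $\lambda=\pm(2\pi i)^{-1}$. The sign depends only on conventions.
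\end{lem}

\begin{proof}
By naturality we may replace both extensions by their smooth versions, tensored with $A$ by $\grot$. Here we use functions on $[0,1]$ all of whose derivatives vanish at the endpoints.

Consider an extension $I\to E\xrightarrow{\pi}Q$ as in (M3), and let $L$ be a homogeneous bounded linear map from $\cC(E)$ to another complex. If the graded commutator $[L,\partial]$ has the form $\chi\circ\pi_*$, then
\begin{equation}\label{bdry}
L|_{\cC(I)}\circ\delta=\pm\chi\quad\text{in }\cD.
\end{equation}
This holds because $\delta$ is represented by $\pm[\partial,s]$, for a linear section $s$ of $\pi_*$.

Define $\chi:\cC(\C^\infty[0,1]\grot A)\to\cC(A)$ by sending $f_0\,df_1\cdots df_n$ to
$$-\int_0^1\Bigl((-1)^n\dot f_nf_0\,df_1\cdots df_{n-1}+\sum_{1\leq k\leq l\leq n}(-1)^{nk}df_k\cdots d\dot f_l\cdots df_n\,df_0\cdots df_{k-1}\Bigr)\,dt.$$
This map is bounded, since factors growing at most exponentially in $n$ are absorbed by rescaling. The Cartan homotopy formula (Section 4.1 of \cite{Lod}) states that $[\chi,\partial]=\ev_{1*}-\ev_{0*}$. So \eqref{bdry} gives $\chi\circ\delta^c=\pm1$.

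Write the elements of the smooth Toeplitz algebra as $k+T_f$, with $k\in\cK$ and symbol $f$, and let $\psi(k+T_f)$ be the trace of $k$. Then $\psi([x,y])=\frac1{2\pi i}\int\pi(x)\,d\pi(y)$. On the form $(x_0\otimes a_0)\,d(x_1\otimes a_1)\cdots d(x_n\otimes a_n)$, the operator $[L_\psi,\partial]$ takes the value
\begin{multline*}
(-1)^n\psi([x_n,x_0\cdots x_{n-1}])\,a_na_0\,da_1\cdots da_{n-1}\\
+\sum_{k=1}^n(-1)^{nk}\psi([x_k\cdots x_n,x_0\cdots x_{k-1}])\,da_k\cdots da_n\,da_0\cdots da_{k-1}.
\end{multline*}
Integration by parts turns this into $[L_\psi,\partial]=(2\pi i)^{-1}\chi\circ\pi_*$. So \eqref{bdry} gives $\Tr\circ\delta^t=\pm(2\pi i)^{-1}\chi$. By (M2), $\Tr$ is inverse to the corner embedding, and the lemma follows.
\end{proof}

\subsection{The character}
Fix a square root of $\lambda$.

\begin{thm}\label{BivCC}
On the category of all pro $C^*$-algebras there is a natural multiplicative character
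$$\ch:\kk_*(A,B)\longrightarrow\HL_*(A,B).$$
It sends the class of a homomorphism $f$ to $f_*$, and the class of a semi-split extension to $\lambda^{-1/2}$ times its boundary class. It is the only multiplicative transformation with these two properties.
\end{thm}

\begin{proof}
Let $\delta^n_A\in\HL_n(A,J^nA)$ be the product of the boundary classes of the universal extensions of $A,JA,\dots,J^{n-1}A$. By Theorem \ref{Stab} we may define, for $\alpha:J^nA\to\cpt\otimes B$,
$$\ch[\alpha]=\lambda^{-n/2}\;\iota_*^{-1}\circ\alpha_*\circ\delta^n_A.$$
By Theorem \ref{Htpy} this depends only on the homotopy class of $\alpha$. By split exactness it is additive for orthogonal sums.

Naturality of boundary classes and Lemma \ref{Bott} give $\epsilon_{A*}\circ\delta^2_A=\delta^t\circ\delta^c=\lambda\,\iota_*$. Moreover, the corner embedding $\cpt\to\cpt\otimes\cpt$ is homotopic to the chosen isomorphism. Hence $\ch$ is compatible with the transition maps, so it is defined on $\kk_*(A,B)$. In the notation of \eqref{prod}, naturality also gives
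$$(J^m\alpha)_*\circ\delta^m_{J^nA}=\delta^m_{\cpt\otimes B}\circ\alpha_*,\qquad\rho_*\circ\delta^m_{\cpt\otimes B}\circ\iota_*=\iota_*\circ\delta^m_B.$$
Therefore the character of the product \eqref{prod} is $\ch[\beta]\circ\ch[\alpha]$.

The values on homomorphisms and extensions are the cases $n=0$ and $n=1$ of the definition. Finally, the class $[\alpha]$ is a product of classes of universal extensions, the class of the homomorphism $\alpha$, and the inverse of the class of $\iota$. This proves uniqueness.
\end{proof}

\begin{rem}
By uniqueness, $\ch$ restricts to Puschnigg's character on separable $C^*$-algebras. On separable $\sC$-algebras, $\iota_*\circ\ch(-)\circ\iota_*^{-1}$ is the character of \cite{Mah1}. Both statements hold up to the normalizing constant in odd degree. Taking $B=\CC$ gives a dual character $\kk_*(A,\CC)\to\HL^*(A)$ for every pro $C^*$-algebra $A$.
\end{rem}

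\section{Local cyclic homology of inverse limits}\label{Limits}

\subsection{The Milnor sequence}
Locally contractible complexes are closed under products. Hence products of complexes of ind-Banach spaces are also products in $\cD$ (the dual of Corollary 3.2.11 of \cite{Nee}).

\begin{lem}\label{Product}
Let $A=\prod_{n\geq1}A_n$ be a product of pro $C^*$-algebras, with the product topology. The canonical map $\pi_*:\cC(A)\to\prod_n\cC(A_n)$ is invertible in $\cD$.
\end{lem}

\begin{proof}
Let $i_n:A_n\to A$ be the inclusion and $f_n:A\to A$ the projection onto its image. Since norms may be rescaled, $\prod_n\cC(A_n)$ is represented by the $\ell^1$-direct sums of the Banach spaces attached to compact disks $S_n\subset A_n$. The map $s=\sum_ni_{n*}$ sends such a sum contractively to the Banach space of $\cC(A)$ attached to $\prod_nS_n$. It is a chain map with $\pi_*s=\id$ and $s\pi_*=\sum_nf_{n*}$.

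Choose smooth paths $R_n$ of rank one projections from $e_{11}$ to $e_{nn}$ by rotating in a plane. The sequence $2^{-n}R_n$ is bounded in $\C^\infty[0,1]\grot\cK$. For precompact $S\subset A$, the set $\bigcup_n4^nf_n(S)$ is precompact. The $f_n$ are orthogonal, so
$$a\mapsto\sum_nR_n\otimes f_n(a)$$
is a bounded homomorphism $A\to\C^\infty[0,1]\grot\cK\grot A$. It joins the corner embedding to $\phi(a)=\sum_ne_{nn}\otimes f_n(a)$. By (M1), $\id=\Tr\circ\phi_*$ in $\cD$. The formula for $\Tr$ gives $\Tr\circ\phi_*=\sum_nf_{n*}=s\pi_*$.
\end{proof}

The next proof uses the mapping telescope, as Phillips does for representable $\K$-theory \cite{Phi2}.

\begin{thm}\label{Milnor}
Let $A=\ilim_nA_n$ be a $\sC$-algebra whose connecting maps $\theta:A_{n+1}\to A_n$ have bounded linear sections. For every pro $C^*$-algebra $D$ there is a natural exact sequence
$$0\to{\ilim_n}^1\,\HL_{*+1}(D,A_n)\to\HL_*(D,A)\to\ilim_n\HL_*(D,A_n)\to0.$$
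The hypothesis holds if the $A_n$ are separable and nuclear and the connecting maps are surjective.
\end{thm}

\begin{proof}
The last assertion is the Choi--Effros lifting theorem \cite{CE}. Put
$$\Tel=\Bigl\{(f_n)\in\prod_{n\geq1}A_n[0,1]:f_n(1)=\theta f_{n+1}(0)\Bigr\}.$$
Evaluation at $0$ gives an extension $\prod_nA_n(0,1)\to\Tel\to\prod_nA_n$, with a continuous linear section given by affine interpolation. Compare it with the extensions $A_n(0,1)\to A_n[0,1]\to A_n\oplus A_n$. By Lemma \ref{Product} and Theorem \ref{Htpy}, its boundary map becomes, up to sign, the endomorphism $(c_n)\mapsto(c_n-\theta_*c_{n+1})$ of $\prod_n\HL_*(D,A_n)$. This gives the exact sequence with $\Tel$ in place of $A$.

Let $\pi_n:A\to A_n$ be the projections, and consider
$$r:\C([1,\infty),A)\to\Tel,\qquad r(f)_n(t)=\pi_nf(n+t).$$
The domain of $r$ is homotopy equivalent to $A$. Its kernel consists of the $f$ with $\pi_nf(t)=0$ for all $t\geq n$. The kernel is contractible through the shifts $f\mapsto f(\,\cdot+c)$, $0\leq c\leq\infty$, because in $A_n$ they vanish for $c\geq n$. Composing the given sections yields continuous linear sections $s_n$ of $\pi_n$. The formula
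$$f(n+t)=s_nf_n(t)+t\bigl(s_{n+1}f_{n+1}(0)-s_nf_n(1)\bigr),\qquad0\leq t\leq1,$$
defines a continuous linear section of $r$. By (M3) and Theorem \ref{Htpy}, the inclusion $A\to\Tel$ is an $\HL$-equivalence.
\end{proof}

\begin{ex}
Let $X=\dlim_nX_n$ be an increasing union of compact manifolds and let $P$ be a principal $PU$-bundle on $X$. Consider the continuous trace $\sC$-algebra $\CT(X,P)=\ilim_n\CT(X_n,P)$ of \cite{Mah1}. Each $\CT(X_n,P)$ is separable and of type I, with finitely generated $\K$-theory. By Theorem 7.7 of \cite{Mey}, the character identifies its local cyclic homology with its complexified $\K$-theory. The $\ilim^1$-term vanishes by the Mittag--Leffler condition, so
$$\HL_*(\CT(X,P))\cong\ilim_n\bigl(\K_*(\CT(X_n,P))\otimes\CC\bigr).$$
In the same way, $\HL_*(\C(SU(\infty)))\cong\ilim_n\Lambda_\CC(x_3,x_5,\dots,x_{2n-1})$.
\end{ex}

\subsection{The first variable}
One might expect that $\HL^*(A)\cong\dlim_n\HL^*(A_n)$, as for $\K$-homology. This cannot be proved in ZFC. The obstruction is of the kind that Marde\v si\'c and Prasolov found in strong homology \cite{MP}.

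\begin{prop}
Assume the continuum hypothesis. Then $\HL^1(A)\neq0$ for $A=\CC^\NN=\ilim_n\CC^n$, although $\HL^1(\CC^n)=0$ for all $n$.
\end{prop}

\begin{proof}
Since $\cC(\CC)\cong\CC$ in $\cD$, Lemma \ref{Product} identifies $\cC(A)$ with the ind-Banach space $\CC^\NN$ in even degree. Enumerate $\CC^\NN$ as $(w_\alpha)_{\alpha<\omega_1}$. Choose positive sequences $r_\alpha$ with $w_\alpha=O(r_\alpha)$ and $r_\beta/r_\alpha\to\infty$ for $\alpha<\beta$. Then $\CC^\NN$ is isomorphic to the inductive system of the spaces $V_\alpha=\{x:\sum_k|x_k|/r_\alpha(k)<\infty\}$. The dual of $V_\alpha$ is $G_\alpha=\{z:z=O(1/r_\alpha)\}$.

We recursively choose $z_\beta\in\CC^\NN$ such that
$$z_\beta-z_\alpha\in G_\alpha\quad(\alpha<\beta),\qquad z_\beta-w_\beta\notin G_\beta.$$
We first find a sequence $z$ satisfying the first condition. Take $z=0$ if $\beta=0$, and $z=z_\alpha$ if $\beta=\alpha+1$. If $\beta$ is a limit, choose $\alpha_l\uparrow\beta$. Then choose $n_l\uparrow\infty$ such that $|z_{\alpha_l}-z_{\alpha_{j+1}}|\leq1/r_{\alpha_j}$ beyond $n_l$ for all $j<l$, and let $z=z_{\alpha_l}$ on $[n_l,n_{l+1})$. Next, since $\beta$ is countable, there is a sequence $g\notin G_\beta$ lying in $G_\alpha$ for all $\alpha<\beta$. One of $z$ and $z+g$ satisfies both conditions.

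The spaces $\CC\oplus V_\alpha$, with the maps $(c,x)\mapsto(c+\langle z_\beta-z_\alpha,x\rangle,x)$, form an ind-Banach space $V$. The extension $\CC\to V\to\CC^\NN$ splits over each $V_\alpha$, so it gives an exact triangle in $\cD$. If $\HL^1(A)=0$, then $\id_\CC$ extends to a morphism $V\to\CC$ in $\cD$. This restricts to compatible functionals $(c,x)\mapsto c+\langle g_\alpha,x\rangle$ with $g_\alpha\in G_\alpha$. Compatibility means that $z_\alpha+g_\alpha$ is independent of $\alpha$. It equals some $w_\beta$, and then $z_\beta-w_\beta\in G_\beta$, a contradiction.
\end{proof}

\begin{rem}
Theorems \ref{Stab}, \ref{Htpy} and \ref{BivCC} carry no hypotheses. We do not know whether the linear sections in Theorem \ref{Milnor} can be dispensed with. Nor do we address the question, raised in \cite{Mah1}, whether $\kk$ agrees with Weidner's bivariant $\K$-theory beyond the nuclear case.
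\end{rem}

\begin{thebibliography}{99}
\bibitem{Arv} W. Arveson, {\em Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.
\bibitem{CE} M.-D. Choi and E. G. Effros, {\em The completely positive lifting problem for $C^*$-algebras}, Ann. of Math. 104 (1976), 585--609.
\bibitem{CM} G. Corti\~nas and D. Mukherjee, {\em A Quillen model structure of local homotopy equivalences}, arXiv:2207.02979.
\bibitem{Cun1} J. Cuntz, {\em Bivariante $K$-Theorie f\"ur lokalkonvexe Algebren und der Chern--Connes-Charakter}, Doc. Math. 2 (1997), 139--182.
\bibitem{Cun2} J. Cuntz, {\em A general construction of bivariant $K$-theories on the category of $C^*$-algebras}, Contemp. Math. 228 (1998), 31--43.
\bibitem{CMR} J. Cuntz, R. Meyer and J. Rosenberg, {\em Topological and bivariant $K$-theory}, Birkh\"auser, 2007.
\bibitem{DM} A. Datta and D. Mukherjee, {\em Bivariant $K$-theory for bornological algebras}, arXiv:2611.28329.
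\bibitem{Hig} N. Higson, {\em Algebraic $K$-theory of stable $C^*$-algebras}, Adv. Math. 67 (1988), 1--140.
\bibitem{Lod} J.-L. Loday, {\em Cyclic homology}, 2nd ed., Springer, 1998.
\bibitem{Mah1} S. Mahanta, {\em Twisted $K$-theory, $K$-homology and bivariant Chern--Connes type character of some infinite dimensional spaces}, arXiv:1104.4835.
\bibitem{Mah2} S. Mahanta, {\em Continuous homotopy invariance of bivariant local cyclic homology for $\sigma$-$C^*$-algebras}, arXiv:1202.1333.
\bibitem{MP} S. Marde\v si\'c and A. V. Prasolov, {\em Strong homology is not additive}, Trans. Amer. Math. Soc. 307 (1988), 725--744.
\bibitem{Mey} R. Meyer, {\em Local and analytic cyclic homology}, EMS Tracts in Mathematics 3, 2007.
\bibitem{Nee} A. Neeman, {\em Triangulated categories}, Ann. of Math. Studies 148, Princeton, 2001.
\bibitem{Phi1} N. C. Phillips, {\em Inverse limits of $C^*$-algebras}, J. Operator Theory 19 (1988), 159--195.
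\bibitem{Phi2} N. C. Phillips, {\em Representable $K$-theory for $\sigma$-$C^*$-algebras}, $K$-Theory 3 (1989), 441--478.
\bibitem{Pus} M. Puschnigg, {\em Diffeotopy functors of ind-algebras and local cyclic cohomology}, Doc. Math. 8 (2003), 143--245.
\bibitem{Sto} A. H. Stone, {\em Paracompactness and product spaces}, Bull. Amer. Math. Soc. 54 (1948), 977--982.
\bibitem{Tag} A. Taghavi, {\em A note on $Z^*$ algebras}, arXiv:1307.5836.
\bibitem{Voi} C. Voigt, {\em Equivariant local cyclic homology and the equivariant Chern--Connes character}, Doc. Math. 12 (2007), 313--359.
\end{thebibliography}

\end{document}
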